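\documentclass[leqno,oneside,a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\T}{\mathrm{T}}
\newcommand{\corn}[1]{\ulcorner #1\urcorner}
\newcommand{\Tq}[1]{\T\corn{#1}}
\newcommand{\vphi}{\varphi}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\fcond}{\twoheadrightarrow}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\nega}{\mathrm{ng}}
\newcommand{\Sent}{\mathrm{Sent}}
\newcommand{\ML}{\mathrm{ML}}
\newcommand{\KF}{\mathsf{KF}}
\newcommand{\CN}{\mathsf{CN}}
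\newcommand{\CM}{\mathsf{CM}}
\newcommand{\WKFC}{\mathsf{WKFC}}
\newcommand{\DT}{\mathsf{DT}}
\newcommand{\BM}{\mathsf{BM}}
\newcommand{\BMm}{\mathsf{BM}^{-}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Mn}{\mathsf{M^n}}
\newcommand{\Mb}{\mathsf{M^b}}
\newcommand{\Mw}{\mathsf{M^w}}
\newcommand{\Mf}{\mathsf{M^f}}
\newcommand{\faith}{\textup{(\textsc{faith})}}

\begin{document}
\title[The modal logic of $\KF$]{The Modal Logic of Kripke-Feferman Truth:\\
A Short Proof and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Solovay-style completeness for the Kripke-Feferman
theory $\KF$. It uses classical truth tables and one fixed-point model with a gap
and a glut, and needs neither possible worlds nor nonclassical calculi. The proof
also corrects the theorem of Nicolai and Stern that the modal logic of $\KF$ is
$\BM$. The completeness half of that theorem holds in a stronger form, but the
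soundness half is false. The modal logic of $\KF$ is the subsystem $\BMm$, which
lacks the faithfulness axiom, while $\BM$ is the modal logic of $\KF$ plus ``truth
is consistent or complete''. The same argument yields their results on the
consistent, complete and Weak Kleene theories.
\end{abstract}
\maketitle

\section{Introduction}

Solovay's theorem \cite{sol76} identifies $\mathsf{GL}$ as the collection of
propositional schemata that Peano arithmetic proves about its own provability
predicate. The corresponding question can be put to any theory $S$ with a truth
predicate $\T$. Substitute sentences for propositional variables, read $\Box$ as
$\T$, and let $\ML(S)$, the \emph{modal logic of $S$}, consist of the formulas all
of whose instances are provable in $S$. Results of this kind were obtained by
Czarnecki and Zdanowski \cite{cz19} and by Standefer \cite{sta15}. Nicolai and
Stern \cite{ns} took up the question for Kripke's fixed-point semantics
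\cite{kri75} and Feferman's axiomatizations of it \cite{fef91,fef08}.

Their main theorem \cite[\S5.1, Theorem 43]{ns} states that
$\ML(\KF)=\BM$.\footnote{All references to \cite{ns} are to the arXiv text of April
2020. We have not compared it with the journal version.} The logic $\BM$ consists of
a system $\BMm$ of compositional principles together with the schema
\[
\tag{\textsc{faith}} \Box\vphi\wedge\neg\Box\neg\vphi\ra\vphi .
\]
Their proof, the only one known to us, first establishes completeness for
sub-classical modal sequent calculi by means of saturated sets. It connects these
calculi with $\BM$ and builds a canonical model with two sorts of worlds. Each
countermodel is then copied into a fixed point made for it, using infinitely many
truth-tellers and two further inductions.

We replace this by two observations. Call the three classical truth values of
$\vphi$, $\Box\vphi$ and $\Box\neg\vphi$ the \emph{profile} of $\vphi$. First, the
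axioms of $\BMm$ compute the profile of a formula from the profiles of its
variables. Second, in a model of $\KF$ with one gap and one glut, each of the eight
possible profiles belongs to some sentence. To falsify an unprovable formula in that
model, we therefore just replace each variable by a sentence with the required
profile.

One of the eight profiles violates \faith. So \emph{the equation $\ML(\KF)=\BM$ is
false}, and we can prove it only in corrected form. We know of no earlier notice of
this. One may keep the theory or keep the logic, and we prove both versions:
\[
\ML(\KF)=\BMm,\qquad\qquad \ML(\KF+(\CN\vee\CM))=\BM .
\]
Here $\CN$ and $\CM$ say that truth is consistent and complete, respectively. The
first equation strengthens the completeness half $\ML(\KF)\subseteq\BM$ of the
original theorem, which is the half that the constructions of \cite{ns} serve to
prove. The theory in the second equation is the weakest extension of $\KF$ for
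which the original statement holds. The results of \cite[Corollary 50 and
Proposition 54]{ns} on the other truth theories are unaffected, and we prove them
too. Throughout we supply two axioms for $\top$ and $\bot$ that are missing from
\cite{ns}; see Remark~\ref{rem:const}.

Most ingredients are borrowed. The last two digits of a profile form one of the
four truth values of Dunn \cite{dun76} and Belnap \cite{bel77}. A whole profile
records the values at the two worlds of a single-rooted model of \cite{ns}, and
similar eight-valued codings occur in matrix semantics for modal logic
\cite{lopc25}. Choosing the substitution to fit the countermodel is the method of
\cite[\S5.2]{ns}, where it is applied with liar sentences to the three-valued
theories. Walsh \cite{wal24} likewise proves completeness by realizing finitely many
types, for a modality that quantifies over fixed points. The freedom in evaluating
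truth-tellers goes back to Kripke, and four-valued fixed points to Visser
\cite{vis84} and Woodruff \cite{woo84}. Our contribution is that a single model of
$\KF$ realizes every profile, and that no modal completeness theorem is needed to
exploit this.

\subsection{Plan of the paper}
Section~\ref{sec:modal} defines the logics and proves two lemmas on profiles.
Section~\ref{sec:kf} recalls the truth theories and constructs the model.
Section~\ref{sec:main} proves the completeness theorems. The entire proof for $\KF$
consists of Lemmas~\ref{lem:det}, \ref{lem:eight}, \ref{lem:model}, \ref{lem:sound}
and~\ref{lem:main}, which are put together in \S\ref{sec:mainkf}. Beyond elementary
logic and the arithmetization of syntax, we use only the Knaster--Tarski theorem
\cite{tar55}: a monotone map of a complete lattice into itself has a least fixed
point.

\section{Modal principles for truth}\label{sec:modal}

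\subsection{Axioms}
Modal formulas are built from variables $p_0,p_1,\dots$ and constants $\top,\bot$ by
$\neg,\wedge,\vee,\Box$; the connectives $\ra$ and $\lra$ are abbreviations. The
theorems of each logic below are the consequences, in classical propositional logic,
of the instances of its axioms. There is no rule of necessitation. We identify a
logic with its set of theorems.

\begin{de}[$\BMm$ and $\BM$]\label{def:bm}
The axioms of $\BMm$ are
\begin{align*}
&\Box\top && \neg\Box\neg\top\\
&\neg\Box\bot && \Box\neg\bot\\
& && \Box\neg\neg\vphi\lra\Box\vphi\\
&\Box(\vphi\wedge\psi)\lra\Box\vphi\wedge\Box\psi
 && \Box\neg(\vphi\wedge\psi)\lra\Box\neg\vphi\vee\Box\neg\psi\\
&\Box(\vphi\vee\psi)\lra\Box\vphi\vee\Box\psi
 && \Box\neg(\vphi\vee\psi)\lra\Box\neg\vphi\wedge\Box\neg\psi\\
&\Box\Box\vphi\lra\Box\vphi && \Box\neg\Box\vphi\lra\Box\neg\vphi .
\end{align*}
Adding \faith{} gives $\BM$.
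\end{de}

\begin{de}[The other logics]\label{def:others}
The logics $\Mn$, $\Mb$ and $\M$ add to $\BM$, respectively,
\begin{align*}
\tag{$\mathsf{D}$}&\neg\Box\neg\vphi\vee\neg\Box\vphi,\\
\tag{$\mathsf{D_c}$}&\Box\neg\vphi\vee\Box\vphi,\\
\tag{$\mathsf{DD_c}$}&(\neg\Box\neg\vphi\vee\neg\Box\vphi)\vee(\Box\neg\psi\vee\Box\psi).
\end{align*}
The logic $\Mw$ results from $\Mn$ by conjoining
$(\Box\vphi\vee\Box\neg\vphi)\wedge(\Box\psi\vee\Box\neg\psi)$ to the right-hand
sides of the axioms for $\Box\neg(\vphi\wedge\psi)$ and $\Box(\vphi\vee\psi)$. The
logic $\Mf$ adds to $\Mw$ a connective $\fcond$, which outside the scope of $\Box$ is
the material conditional, and the axioms
\[
\Box(\vphi\fcond\psi)\lra\Box\neg\vphi\vee(\Box\vphi\wedge\Box\psi),\qquad
\Box\neg(\vphi\fcond\psi)\lra\Box\vphi\wedge\Box\neg\psi .
\]
\end{de}

\begin{remark}\label{rem:const}
These are the logics of \cite[\S3.1]{ns}, except that $\neg\Box\neg\top$ and
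$\Box\neg\bot$ are not listed there. Both are derivable if $\bot$ is read as
$\neg\top$. If $\bot$ is primitive, the shorter list is trivially
incomplete.\footnote{$\KF$ proves the translation of $\Box\neg\bot$. But if $\bot$ is
translated by the sentence $\neg\lambda$ of Lemma~\ref{lem:inout}, then the
consistent theory $\KF+\CN$ proves the translations of all the listed axioms of
$\BM$ and refutes that of $\Box\neg\bot$.} The two axioms are not needed for
formulas without constants, and they play no part in the failure of \faith.
\end{remark}

\subsection{Semantics}
Let $L$ be any of these logics. An \emph{$L$-valuation} is a map $v$ from formulas to
$\{0,1\}$ that obeys the classical truth tables, with boxed formulas treated as
atoms, and gives every axiom of $L$ the value $1$. By the completeness of classical
propositional logic, $L\vdash\vphi$ iff $v(\vphi)=1$ for all $L$-valuations $v$.

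\begin{de}[Profile]
The \emph{profile} of $\vphi$ under $v$ is the string of three digits
\[
v(\vphi)\;\;v(\Box\vphi)\;\;v(\Box\neg\vphi).
\]
We call $\vphi$ a \emph{glut} if its profile ends in $11$, and a \emph{gap} if it
ends in $00$.
\end{de}

By the double negation axiom, if $\vphi$ has profile $a\,b\,c$, then $\neg\vphi$ has
profile $(1-a)\,c\,b$.

\begin{lem}[Determination]\label{lem:det}
Two $L$-valuations that give the same profile to each variable are equal.
\end{lem}

\begin{proof}
By induction, they give the same profile to each formula. The constants $\top$ and
$\bot$ have profiles $110$ and $001$. If $\vphi$ has profile $a\,b\,c$, then
$\neg\vphi$ has profile $(1-a)\,c\,b$ and $\Box\vphi$ has profile $b\,b\,c$. For a
binary connective, its truth table and its two axioms give the three digits in terms
of the profiles of the components.
\end{proof}

\begin{lem}[Eight profiles]\label{lem:eight}
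If a $\BMm$-valuation has both a glut and a gap, then every string in $\{0,1\}^3$ is
the profile of some formula under it.
\end{lem}

\begin{proof}
Negation preserves gluts and gaps and changes the first digit. So there are formulas
$\beta$ and $\nu$ with profiles $111$ and $100$. The axioms now give
\[
\begin{array}{l|cccc}
\vphi & \top & \beta & \nu & \beta\wedge\nu\\ \hline
\text{profile of }\vphi & 110 & 111 & 100 & 101\\
\text{profile of }\neg\vphi & 001 & 011 & 000 & 010
\end{array}
\]
and all eight strings appear.
\end{proof}

\section{Kripke-Feferman theories}\label{sec:kf}

\subsection{Axioms}
The language $\mathcal{L}_\T$ is that of Peano arithmetic with a unary predicate
$\T$. As in \cite{ns}, it has finitely many further symbols for primitive recursive
functions, among them substitution and the numeral function. Its logical primitives
are $\neg,\wedge,\forall$, and $A\vee B$ stands for $\neg(\neg A\wedge\neg B)$. We
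identify expressions with their codes and write $\corn{A}$ for the numeral of $A$.
The set $\Sent$ of sentences, the operation $\nega$ of prefixing $\neg$, and the
value $\val(t)$ of a closed term $t$ have their usual arithmetical definitions.

In the next two definitions $s,t$ range over closed terms and $A,B,\forall xC$ over
sentences. They are universally quantified inside the theory, and the corners
indicate the evident operations on codes. We write $\dot y$ for the numeral of $y$.

\begin{de}[$\KF$]\label{def:kf}
$\KF$ consists of Peano arithmetic, with induction for $\mathcal{L}_\T$, and
{\small
\begin{align*}
\tag{K1}&\Tq{s=t}\lra\val(s)=\val(t)
 &&\Tq{\neg\, s=t}\lra\val(s)\neq\val(t)\\
\tag{K2}&\Tq{\T t}\lra\T\,\val(t)
 &&\Tq{\neg\T t}\lra\T\,\nega(\val(t))\vee\neg\Sent(\val(t))\\
\tag{K3}& &&\Tq{\neg\neg A}\lra\Tq{A}\\
\tag{K4}&\Tq{A\wedge B}\lra\Tq{A}\wedge\Tq{B}
 &&\Tq{\neg(A\wedge B)}\lra\Tq{\neg A}\vee\Tq{\neg B}\\
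\tag{K5}&\Tq{\forall xC}\lra\forall y\,\Tq{C(\dot y)}
 &&\Tq{\neg\forall xC}\lra\exists y\,\Tq{\neg C(\dot y)}.
\end{align*}}
\end{de}

\begin{de}[The other theories]
$\CN$ is the sentence $\forall A\,\neg(\Tq{A}\wedge\Tq{\neg A})$, and $\CM$ is the
sentence $\forall A\,(\Tq{A}\vee\Tq{\neg A})$. Call $A$ \emph{determinate} if
$\Tq{A}\vee\Tq{\neg A}$. The theory $\WKFC$ results from $\KF+\CN$ by adding a
conjunct to the right-hand sides of the axioms for $\neg(A\wedge B)$ and
$\neg\forall xC$. The conjunct says that $A$ and $B$, respectively all instances
$C(\dot y)$, are determinate. The theory $\DT$ adds to $\WKFC$ the connective
$\fcond$, read materially when it is used rather than coded, and the axioms
\begin{align*}
\Tq{A\fcond B}&\lra\Tq{\neg A}\vee(\Tq{A}\wedge\Tq{B}),\\
\Tq{\neg(A\fcond B)}&\lra\Tq{A}\wedge\Tq{\neg B}.
\end{align*}
\end{de}

The \emph{profile} of a sentence $A$ in a model $\N$ is the string of truth values of
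$A$, $\Tq{A}$ and $\Tq{\neg A}$ in $\N$. Gaps and gluts are defined as before. The
following facts are standard (see \cite{can89,hal14}) and are needed only in
\S\ref{sec:others}.

\begin{lem}\label{lem:inout}
Let $\lambda$ be a liar sentence, so that $\lambda\lra\neg\Tq{\lambda}$ is provable
from the arithmetical axioms.
\begin{enumerate}
\item $\KF+\CN$, $\WKFC$ and $\DT$ prove $\Tq{A}\ra A$ for each sentence $A$. In their
models $\lambda$ has profile $100$.
\item $\KF+\CM$ proves $A\ra\Tq{A}$ for each sentence $A$. In its models $\lambda$ has
profile $011$.
\end{enumerate}
\end{lem}

\begin{proof}
We prove the implications for all formulas $A$, with each free variable $y$ replaced
by $\dot y$ inside the corners. The induction on $A$ treats $A$ and $\neg A$ together.
For atomic $A$, (K1) and (K2) give $\Tq{A}\lra A$. Hence $\CN$ gives
$\Tq{\neg A}\ra\neg A$, and $\CM$ gives $\neg A\ra\Tq{\neg A}$. If $A$ is $\neg B$,
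use the induction hypothesis and (K3). In the other cases, apply the induction
hypothesis to the right-hand sides of the axioms for $A$ and $\neg A$. For instance,
in (i), $\Tq{\neg(B\wedge C)}$ implies $\Tq{\neg B}\vee\Tq{\neg C}$ and so
$\neg B\vee\neg C$; any determinateness conjunct is simply dropped. In (ii) the same
implications run backwards.

In (i), $\Tq{\lambda}$ implies both $\lambda$ and $\neg\lambda$. So $\Tq{\lambda}$
fails, $\lambda$ holds, and $\Tq{\neg\lambda}$ fails. In (ii), $\lambda$ implies both
$\Tq{\lambda}$ and $\neg\Tq{\lambda}$. So $\lambda$ fails, and $\Tq{\lambda}$ and
$\Tq{\neg\lambda}$ hold.
\end{proof}

\subsection{Fixed points}
Every sentence has exactly one of the nine forms that occur in corners on the
left-hand sides of the biconditionals (K1)--(K5). For $X\subseteq\Sent$, let
$\Phi(X)$ be the set of sentences for which the corresponding right-hand side holds
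in $(\nat,X)$. Since $\T$ occurs only positively in the right-hand sides, $\Phi$ is
monotone. If $\Phi(X)=X$, then $(\nat,X)\vDash\KF$ by the definition of $\Phi$.

\begin{lem}[A gap and a glut]\label{lem:model}
There is a fixed point $X$ of $\Phi$ such that $(\nat,X)$ has a glut $\tau_0$ and a
gap $\tau_1$.
\end{lem}

\begin{proof}
Let $d_0(x)$ be a term for the diagonal function $C(x)\mapsto C(\corn{C(x)})$, and
let $d_1(x)$ be $d_0(x)+0$. Put $t_i:=d_i(\corn{\T d_i(x)})$ and $\tau_i:=\T t_i$.
Then $\tau_0$ and $\tau_1$ are distinct, and they are truth-tellers:
$\val(t_i)=\tau_i$. By (K2), each of $\tau_0,\neg\tau_0,\tau_1,\neg\tau_1$ belongs to
$\Phi(X)$ iff it belongs to $X$. So $\Phi$ maps the complete lattice of all $X$ with
\[
\{\tau_0,\neg\tau_0\}\subseteq X\subseteq\Sent\setminus\{\tau_1,\neg\tau_1\}
\]
into itself, and has a fixed point there.
\end{proof}

The next fact, proved by Cantini's duality \cite{can89}, is again needed only in
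\S\ref{sec:others}.

\begin{lem}\label{lem:cons}
$\KF+\CN$ and $\KF+\CM$ are consistent.
\end{lem}

\begin{proof}
Let $X$ be the least fixed point of $\Phi$, and let
$Y=\{A\in\Sent:\neg A\notin X\}$. Then $A\in Y$ iff $\neg A\notin X$ and, by (K3),
$\neg A\in Y$ iff $A\notin X$. So $Y$ satisfies (K3). In each other row of
Definition~\ref{def:kf}, negating both sides of either axiom for $X$ yields the other
axiom for $Y$; in (K2) this uses $X,Y\subseteq\Sent$. Thus $Y$ is a fixed point, and
$X\subseteq Y$. This inclusion says that $(\nat,X)\vDash\CN$. It also gives
$(\nat,Y)\vDash\CM$, since $A\notin Y$ implies $\neg A\in X\subseteq Y$.
\end{proof}

\section{Completeness for the truth theories}\label{sec:main}

\subsection{The modal logic of $\KF$}\label{sec:mainkf}

\begin{de}[Realization]
A \emph{realization} $\star$ assigns a sentence $p^\star$ to each variable $p$. We
extend it to all modal formulas: $\top^\star$ is $0=0$, $\bot^\star$ is $0=1$,
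$\star$ commutes with the connectives, and $(\Box\vphi)^\star$ is $\Tq{\vphi^\star}$.
Thus $\ML(S)=\{\vphi: S\vdash\vphi^\star\text{ for all }\star\}$.
\end{de}

\begin{theo}\label{thm:kf}
For every modal formula $\vphi$, $\BMm\vdash\vphi$ if and only if
$\KF\vdash\vphi^\star$ for all realizations $\star$.
\end{theo}

We begin with the direction from left to right.

\begin{lem}[Soundness]\label{lem:sound}
$\BMm\subseteq\ML(\KF)$.
\end{lem}

\begin{proof}
Realizations preserve propositional consequence, so it suffices to check the axioms.
Those for the constants follow from (K1), and those for $\neg\neg$ and $\wedge$ from
(K3) and (K4). Those for $\Box$ follow from (K2) with $t=\corn{\vphi^\star}$, whose
value is provably a sentence. For $\vee$, (K3) and (K4) give
\begin{align*}
\Tq{\neg(\neg A\wedge\neg B)}&\lra\Tq{A}\vee\Tq{B},\\
\Tq{\neg\neg(\neg A\wedge\neg B)}&\lra\Tq{\neg A}\wedge\Tq{\neg B}.\qedhere
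\end{align*}
\end{proof}

For the converse we match profiles. We state this step for all the logics at once.

\begin{lem}[Main Lemma]\label{lem:main}
Let $L$ be one of the logics of \S\ref{sec:modal}, and let $\N$ satisfy $\psi^\star$
for all axioms $\psi$ of $L$ and all $\star$. Suppose that every profile occurring
under an $L$-valuation is the profile of a sentence in $\N$. If $L\nvdash\vphi$, then
$\N\nvDash\vphi^\star$ for some $\star$.
\end{lem}

\begin{proof}
For any $\star$, let $v_\star(\psi)$ be the truth value of $\psi^\star$ in $\N$. Then
$v_\star$ is an $L$-valuation, and the profile of $\psi$ under $v_\star$ is that of
$\psi^\star$ in $\N$. Now take an $L$-valuation $v$ with $v(\vphi)=0$. For each
variable $p$, let $p^\star$ be a sentence whose profile in $\N$ is the profile of $p$
under $v$. Lemma~\ref{lem:det} gives $v_\star=v$, so $\vphi^\star$ is false in $\N$.
\end{proof}

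\begin{proof}[Proof of Theorem~\ref{thm:kf}]
One direction is Lemma~\ref{lem:sound}. For the other, let $\N$ be any model of $\KF$
with a glut and a gap; Lemma~\ref{lem:model} provides one. A realization sending
$p_0$ to the glut and $p_1$ to the gap induces a $\BMm$-valuation to which
Lemma~\ref{lem:eight} applies. So all eight strings are profiles of sentences in
$\N$. If $\BMm\nvdash\vphi$, the Main Lemma yields $\star$ with
$\N\nvDash\vphi^\star$, and hence $\KF\nvdash\vphi^\star$.
\end{proof}

This settles both halves of \cite[Theorem 43]{ns}.

\begin{cor}\label{cor:ns}
If $\KF\vdash\vphi^\star$ for all $\star$, then $\BM\vdash\vphi$. The converse fails
for the axiom $\Box p\wedge\neg\Box\neg p\ra p$.
\end{cor}

\begin{proof}
The first claim holds because $\BMm\subseteq\BM$. For the second, work in the model
of Lemma~\ref{lem:model} and let $p^\star$ be $A:=\neg(\tau_0\wedge\neg\tau_1)$. Then
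$\Tq{A}$ holds, since $\neg\tau_0\in X$. Also $\Tq{\neg A}$ fails, since
$\neg\tau_1\notin X$. But $\tau_i$ is true in the model iff $\tau_i\in X$. So $\tau_0$
is true, $\tau_1$ is false, and $A$ is false.
\end{proof}

\begin{remark}
The faulty step in \cite{ns} is thus the soundness claim, Lemma 44, for which no
details are given. The direction of their Lemma 28 that is left to the reader fails
for the same reason. By the table in Lemma~\ref{lem:eight}, \faith{} can hold for all
variables and their negations and still fail for a compound formula.
\end{remark}

\begin{remark}
We have fixed the model and varied the realization, whereas \cite[\S5.1]{ns} fixes
the realization. Their form of uniformity is also available. Appending further
summands $0$ in Lemma~\ref{lem:model} gives distinct truth-tellers $\tau_i$ for all
$i$. The same proof lets us prescribe which of the sentences $\tau_i,\neg\tau_i$ lie
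in $X$, and so give each $\tau_i$ any of the profiles $110$, $001$, $111$, $000$. Put
\[
p_j^\star:=(\tau_{3j}\wedge\neg\tau_{3j+1})\vee\tau_{3j+2}.
\]
Since $110$ is neutral for $\wedge$ and $001$ for $\vee$, this sentence can be given
those four profiles, the profiles $011$ and $100$ of $\neg\tau_{3j+1}$, and also
$111\wedge100=101$ and $011\vee000=010$. By Lemma~\ref{lem:det}, every
$\BMm$-valuation is therefore induced by this one realization in some fixed-point
model. So for this $\star$ we have $\BMm\vdash\vphi$ iff $\KF\vdash\vphi^\star$.
\end{remark}

\subsection{The modal logics of the other theories and of fixed points}
\label{sec:others}

Part (i) of the next theorem is \cite[Proposition 54]{ns}. By Lemma~\ref{lem:cons},
parts (i) and (ii) together include \cite[Corollary 50]{ns}.

\begin{theo}\label{thm:others}\hfill
\begin{enumerate}
\item Let $(\Sigma,L)$ be one of $(\KF+\CN,\Mn)$, $(\KF+\CM,\Mb)$, $(\WKFC,\Mw)$,
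$(\DT,\Mf)$. Then $\ML(S)=L$ for every consistent extension $S$ of $\Sigma$ in the
same language.
\item $\ML(\KF+(\CN\vee\CM))=\BM=\M$.
\item Every extension $S$ of $\KF$ with $\BM\subseteq\ML(S)$ proves $\CN\vee\CM$.
\end{enumerate}
\end{theo}

\begin{proof}
(i) We first check that $L\subseteq\ML(\Sigma)$. The compositional axioms are treated
as in Lemma~\ref{lem:sound}. For the Weak Kleene disjunction, note that $\neg A$ is
determinate iff $A$ is, by (K3). The axioms for $\fcond$ translate into instances of
those of $\DT$. The schemata $\mathsf{D}$ and $\mathsf{D_c}$ follow from $\CN$ and
$\CM$, respectively. Finally, Lemma~\ref{lem:inout} gives $\Tq{A}\ra A$ or
$\neg A\ra\Tq{\neg A}$, and either implies \faith{} for $A$.

Now let $\N\vDash S$. Under an $L$-valuation no formula has profile $010$, by \faith.
So none has profile $101$, as its negation would have profile $010$. Moreover,
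$\mathsf{D}$ excludes gluts and $\mathsf{D_c}$ excludes gaps. In each case four
profiles remain, and by Lemma~\ref{lem:inout} they are the profiles of $0=0$, $0=1$,
$\lambda$ and $\neg\lambda$ in $\N$. The Main Lemma gives $\ML(S)\subseteq L$.

(ii) A $\BM$-valuation omits the profile $010$. By Lemma~\ref{lem:eight} it has no
glut or no gap, so it is an $\Mn$-valuation or an $\Mb$-valuation. Hence
$\Mn\cap\Mb\subseteq\BM$. Clearly $\BM\subseteq\M\subseteq\Mn\cap\Mb$, so these three
logics coincide. A sentence is provable in $\KF+(\CN\vee\CM)$ iff it is provable in
both $\KF+\CN$ and $\KF+\CM$. By (i) and Lemma~\ref{lem:cons}, the modal logic of this
theory is therefore $\Mn\cap\Mb$.

(iii) Let $G$ be the logical truth $\forall x\,\neg(\T x\wedge\neg\T x)$. By
(K2)--(K5), $\KF$ proves
\begin{align*}
\Tq{G}&\lra\forall x\,\big(\T\,\nega(x)\vee\neg\Sent(x)\vee\T x\big),\\
\Tq{\neg G}&\lra\exists x\,\big(\T x\wedge(\T\,\nega(x)\vee\neg\Sent(x))\big).
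\end{align*}
The first right-hand side is equivalent to $\CM$, and the second follows from
$\neg\CN$. So in any model of $\KF+\neg\CN+\neg\CM$, the sentence $G$ has profile
$101$ and $\neg G$ has profile $010$. Such a model violates \faith{} for $\neg G$, and
hence is not a model of $S$.
\end{proof}

\begin{cor}[Fixed-point models]
Let $X$ be a fixed point of $\Phi$. The modal logic of the set of sentences true in
$(\nat,X)$ is $\Mn$ if this model satisfies $\CN$, $\Mb$ if it satisfies $\CM$, and
$\BMm$ otherwise.
\end{cor}

\begin{proof}
The first two cases are instances of Theorem~\ref{thm:others}(i). In the third the
model has a glut and a gap, so the proof of Theorem~\ref{thm:kf} applies to it.
\end{proof}

\section{Conclusion}

Once the compositional axioms are fixed, the modal logic of a model depends only on
which profiles its sentences have. A gap and a glut generate all eight, so $\KF$
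proves no modal principles beyond the consequences of the compositional ones.
Faithfulness is such a further principle, and over $\KF$ it is equivalent to the
statement that truth is consistent or complete. We have not classified the modal
logics of arbitrary extensions of $\KF$. There one must also consider models in which
$\CN$ or $\CM$ fails only at nonstandard sentences, which realizations cannot use.

\end{document}
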